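\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Tm}{T_{\mathrm{mix}}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pG}{G^*}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of fast mixing on\\ randomly perturbed connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  A random walk on a sparse connected graph may take polynomially many steps to mix. Krivelevich, Reichman, and Samotij showed that a few random edges remove this possibility: if $G$ is a connected $n$-vertex graph of bounded degeneracy, then the lazy random walk on $G \cup G(n,\frac{\eps}{n})$ typically mixes in $O(\log^2 n)$ steps. Their proof enumerates connected sets with small boundary and then applies a theorem of Fountoulakis and Reed.

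  We give a short, self-contained proof that needs neither step. In place of the enumeration, we delete edges at random and use the fact that the remaining graph has at most $n$ components. Two elementary lemmas on hitting times complete the argument.
\end{abstract}

\section{Introduction}

Let $G$ be a connected graph on a set $V$ of $n$ vertices and let $\eps > 0$ be a constant. Let $R \sim G(n,\frac{\eps}{n})$ be the binomial random graph on $V$. This paper is concerned with the perturbed graph
\[
\pG := G \cup R
\]
and with the mixing time $\Tm(\pG)$ of the lazy random walk on it, which is defined in Section~\ref{sec:preliminaries}.

A non-empty set $S$ of vertices of a graph is \emph{connected} if the subgraph induced by $S$ is. We write $\partial S$ for the set of edges between $S$ and its complement, and name the graph in a subscript when necessary. A graph is \emph{$D$-degenerate} if none of its subgraphs has minimum degree above $D$. In such a graph any $s$ vertices span at most $Ds$ edges. Logarithms are natural, and we assume throughout that $n \ge \max\{3,\eps\}$.

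\subsection{Our results}

Our purpose is to give a simple proof of the main theorem of Krivelevich, Reichman, and Samotij~\cite[Theorem~5]{KRS}.

\begin{thm}
  \label{thm:main}
  Given $D, \eps > 0$, there is a constant $M$ such that for every connected $D$-degenerate graph $G$ on $n$ vertices, with probability at least $1 - 2/n$,
  \[
  \Tm(\pG) \le M \log^2 n.
  \]
\end{thm}

As in~\cite{KRS}, the central step is to show that large connected sets expand. This step needs no assumption on the degeneracy.

\begin{thm}
  \label{thm:connected}
  Given $\eps > 0$ and $0 < \alpha < 1$, there is a constant $K$ such that for every connected graph $G$ on $n$ vertices, with probability at least $1-1/n$, all sets $S$ that are connected in $\pG$ and have at most $\alpha n$ vertices satisfy
  \[
  |S| \le K \big( |\partial_{\pG} S| + \log n \big).
  \]
\end{thm}

When $|S| \ge 2K\log n$, this gives $|\partial_{\pG} S| \ge |S|/(2K)$, which is~\cite[Theorem~3]{KRS}.

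\subsection{Our techniques}

The proof of Theorem~\ref{thm:connected} in~\cite{KRS} is a union bound. It first bounds the number of connected sets of $G$ with a given size and number of neighbors. It then describes a connected set of $\pG$, together with the random edges that hold it together, by a code with seven parts, and estimates the number of codes.

We avoid this enumeration altogether. Form a graph $H$ by deleting at random a small proportion of the edges of $G$ and half of the edges of $R$. If $\partial_G S$ is small, then $G[S]$ has few components, so few edges of $R$ are needed to connect $S$, and halving $R$ costs little inside $S$. On the other hand, halving $R$ makes it exponentially more likely that no random edge leaves $S$. Thus a large set $S$ is far more likely to be a component of $H$ than to be a connected set with small boundary in $\pG$. The former probabilities sum to at most $n$, and the theorem follows. The probability that $S$ is connected in $\pG$ appears on both sides of the comparison, so we never have to estimate it.

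At this point one could finish as in~\cite{KRS}, by quoting the conductance bound of Fountoulakis and Reed~\cite{FR}. It takes little more space to prove everything. We show that expansion of connected sets makes the walk hit every large set quickly (Lemma~\ref{lemma:hitting}) and that this forces it to mix (Lemma~\ref{lemma:mixing}). Beyond the basic properties of Markov chains, we use only the inequalities of Markov and Cauchy--Schwarz and the spectral theorem for symmetric matrices.

\subsection{Related work}

When $G$ is a power of a cycle, $\pG$ is the Newman--Watts small world. Durrett~\cite{Durrett} placed its mixing time between the orders $\log^2 n$ and $\log^3 n$. Addario-Berry and Lei~\cite{AL} showed that $\log^2 n$ is correct, by counting connected sets with Lagrange inversion and applying~\cite{FR}. For general $G$, the only earlier proof of Theorem~\ref{thm:main} that we know is that of~\cite{KRS}. Its enumeration was reused by Espuny D\'iaz, Morris, Perarnau, and Serra~\cite{EMPS}, who showed that $O(\log n)$ steps suffice from a typical starting vertex.

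The idea of comparing a connected set with small boundary to a whole cluster comes from percolation theory. It appears in Pete's appendix to~\cite{CP}; see also Hutchcroft~\cite[Section~3]{Hutchcroft}. Random deletion of edges, or \emph{thinning}, underlies an inequality of Aizenman, Chayes, Chayes, Fr\"ohlich, and Russo~\cite{ACCFR}, and it has recently been used to prove expansion of percolation clusters~\cite{ADLZ, DLRSV}. Our observation is that in the present model, thinning $G$ and $R$ at different rates gives the result at once, with no estimate on cluster sizes.

Lemma~\ref{lemma:hitting} is, up to constants, a special case of a theorem of Delmotte and Rau~\cite{DR}, and we follow their argument; its Cauchy--Schwarz step is older, see for example~\cite{LMS}. The statement of Lemma~\ref{lemma:mixing} is also known up to the constant. It goes back to Aldous~\cite{Aldous} and was refined by Peres and Sousi~\cite{PS} and by Oliveira~\cite{Oliveira}. Our proof takes from Basu, Hermon, and Peres~\cite{BHP} the idea of running the walk until it meets a set of good starting points. They show that this set is large using the spectral gap and Starr's maximal inequality. We need the points to be good only for a bounded window of time, and then a telescoping sum is enough.

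\subsection{Outline of the paper}

Section~\ref{sec:preliminaries} contains definitions and a standard fact about $R$. Theorem~\ref{thm:connected} is proved in Section~\ref{sec:connected}. Section~\ref{sec:hitting} bounds hitting times, and Section~\ref{sec:mixing} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:remarks} records two further consequences.

\section{Preliminaries}
\label{sec:preliminaries}

Consider a connected graph on $V$. For $S \subseteq V$, let $e(S)$ be the number of edges inside $S$ and let
\[
\vol(S) := \sum_{v \in S} \deg(v) = 2e(S) + |\partial S|.
\]
The \emph{lazy random walk} $(X_t)_{t \ge 0}$ has transition matrix $P$ given by $P(u,u) = \frac12$ and $P(u,v) = \frac{1}{2\deg(u)}$ for each neighbor $v$ of $u$. It is reversible with respect to the distribution $\pi(S) = \vol(S)/\vol(V)$. Hence $P$ is self-adjoint on $L^2(\pi)$, and its eigenvalues lie in $[0,1]$ because $2P - I$ is stochastic. We write $\Prob_x$ and $\Ex_x$ for the walk started at $x$, and $\tau_A := \min\{t \ge 0 \colon X_t \in A\}$ for the \emph{hitting time} of a set $A$. For a function $f$ on $V$, we let $\pi(f) := \sum_v \pi(v) f(v)$.

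The \emph{mixing time} $\Tm$ is the least $t$ such that, for every initial distribution, the law of $X_t$ is within $1/4$ of $\pi$ in total variation. By averaging over $x$ and passing to complements, this condition is equivalent to
\begin{equation}
  \label{eq:mix}
  \Prob_x(X_t \in B) \le \pi(B) + \frac14 \qquad \text{for all $x \in V$ and $B \subseteq V$}.
\end{equation}

We need the familiar fact that $R$ has no dense subgraphs (compare~\cite[Lemma~8]{KRS}).

\begin{lemma}
  \label{lemma:sparse}
  Let $C = \lceil 5\eps \rceil + 1$. With probability at least $1 - 1/n$, we have $e_R(S) \le C|S|$ for all $S \subseteq V$.
\end{lemma}

\begin{proof}
  A given set of $s \ge 1$ vertices spans $Cs$ or more edges of $R$ with probability at most
  \[
  \binom{\binom{s}{2}}{Cs} \left(\frac{\eps}{n}\right)^{Cs} \le \left(\frac{e \eps s}{2Cn}\right)^{Cs} \le \left(\frac{s}{3n}\right)^{2s}.
  \]
  There are at most $(3n/s)^s$ such sets, and $\sum_{s=1}^n \left(\frac{s}{3n}\right)^s \le \frac1n \sum_{s \ge 1} s3^{-s} < \frac1n$.
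\end{proof}

\section{Edge expansion of connected sets}
\label{sec:connected}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
  Let
  \[
  p = \frac{\eps}{n}, \qquad \eta = \frac{(1-\alpha)\eps}{8}, \qquad \theta = \frac{1 - e^{-\eta}}{2}.
  \]
  Keep each edge of $G$ with probability $e^{-\eta}$ and each edge of $R$ with probability $1/2$, all independently, and let $H$ be the union of the two resulting graphs.

  Fix a set $S$ of $s$ vertices, where $1 \le s \le \alpha n$. Let $b = |\partial_G S|$, let $N = s(n-s)$, and let $q$ be the probability that $S$ is connected in $\pG$. As $G$ is connected, each component of $G[S]$ meets an edge of $\partial_G S$, so there are at most $b$ components. Hence, whenever $\pG[S]$ is connected, it has a spanning tree made of at most $s$ edges of $G$ and at most $b$ edges of $R$. It follows that $H[S]$ is connected with probability at least $q e^{-\eta s} 2^{-b}$. Independently of this, no edge of $H$ leaves $S$ with probability $(1-e^{-\eta})^b (1-p/2)^N$. Therefore
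  \begin{equation}
    \label{eq:component}
    \Prob(\text{$S$ is a component of $H$}) \ge q \, e^{-\eta s} \, \theta^b \, (1-p/2)^N.
  \end{equation}

  Define the weight of $S$ by $W_S = e^{\eta s} \, \theta^b \, 4^{-|\partial_R S|}$ if $S$ is connected in $\pG$, and $W_S = 0$ otherwise. The variable $|\partial_R S|$ is binomial with parameters $N$ and $p$, and is independent of $\pG[S]$. Thus
  \begin{equation}
    \label{eq:weight}
    \Ex W_S = q \, e^{\eta s} \, \theta^b \, (1-3p/4)^N.
  \end{equation}
  Since $1 - 3p/4 \le (1-p/2)(1-p/4)$ and $(1-p/4)^N \le e^{-pN/4} \le e^{-2\eta s}$, comparing~\eqref{eq:weight} with~\eqref{eq:component} gives
  \[
  \Ex W_S \le \Prob(\text{$S$ is a component of $H$}).
  \]

  Now sum over all $S$ with $1 \le |S| \le \alpha n$. As $H$ has at most $n$ components, $\Ex \sum_S W_S \le n$. By Markov's inequality, with probability at least $1 - 1/n$ we have $W_S \le n^2$ for all these $S$. If $S$ is connected in $\pG$, this means that
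  \[
  \eta |S| \le |\partial_G S| \log(1/\theta) + |\partial_R S| \log 4 + 2\log n \le |\partial_{\pG} S| \log(4/\theta) + 2 \log n.
  \]
  As $\log(4/\theta) > 2$, we may take $K = \eta^{-1} \log(4/\theta)$.
\end{proof}

\section{Hitting times}
\label{sec:hitting}

Expansion of connected sets controls hitting times because the level sets of the Green function are connected.

\begin{lemma}
  \label{lemma:hitting}
  Let $A$ be a non-empty set of vertices in a connected graph with $m \ge 1$ edges, and let $a, \ell \ge 1$. Suppose that $\vol(S) \le a|\partial S| + \ell$ for every connected set $S$ disjoint from $A$. Then for every vertex $x$,
  \[
  \Ex_x \tau_A \le 8\ell^2 + 16a^2 \log m.
  \]
\end{lemma}

\begin{proof}
  We may assume that $x \notin A$. Start the walk at $x$, stop it at time $\tau_A$, and let
  \[
  \varphi(u) = \frac{\Ex_x |\{0 \le t < \tau_A \colon X_t = u\}|}{2\deg(u)}.
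  \]
  Then $\varphi$ vanishes on $A$, and $\varphi(u)$ is the expected number of steps from $u$ to any given neighbor of $u$. For $0 \le r < \max \varphi$, let $S_r = \{u \colon \varphi(u) > r\}$.

  Let $U$ be a component of the graph induced by $S_r$. The walk ends outside $U$, so the number of its exits from $U$ minus the number of its entries is $1$ if $x \in U$ and $0$ otherwise. Taking expectations, and writing boundary edges with the inner endpoint first, we get
  \begin{equation}
    \label{eq:flow}
    \sum_{uv \in \partial U} \big(\varphi(u) - \varphi(v)\big) = \mathbf{1}_{x \in U}.
  \end{equation}
  The sum is non-empty and its terms are positive, since $\varphi(u) > r \ge \varphi(v)$. So every component contains $x$. That is, $S_r$ is connected, and the sum in~\eqref{eq:flow} equals $1$ for $U = S_r$.

  Regard each edge as a segment of length one and extend $\varphi$ linearly along it. Let $w(r)$ be the total length on which $\varphi > r$. The function $w$ is non-increasing, $0 < w(r) \le \min\{m, \vol(S_r)\}$, and
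  \begin{equation}
    \label{eq:integral}
    \int_0^{\max \varphi} w(r) \, dr = \sum_{\text{edges } uv} \frac{\varphi(u) + \varphi(v)}{2} = \frac12 \sum_u \deg(u) \varphi(u) = \frac{\Ex_x \tau_A}{4}.
  \end{equation}
  Between consecutive values taken by $\varphi$ at the vertices, $w$ is linear. There, by~\eqref{eq:flow} and the Cauchy--Schwarz inequality,
  \[
  -w'(r) = \sum_{uv \in \partial S_r} \frac{1}{\varphi(u) - \varphi(v)} \ge |\partial S_r|^2.
  \]
  On the interval where $w \le 2\ell$, we use $|\partial S_r| \ge 1$ to get $w \le -(w^2/2)'$. On the interval where $w > 2\ell$, the hypothesis gives $|\partial S_r| \ge w(r)/(2a)$, and so $w \le -4a^2 (\log w)'$. The finitely many jumps of $w$ are all downward, so integrating these two bounds shows that~\eqref{eq:integral} is at most $2\ell^2 + 4a^2 \log m$.
\end{proof}

\section{Mixing time}
\label{sec:mixing}

We now pass from hitting to mixing, and then prove Theorem~\ref{thm:main}.

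\begin{lemma}
  \label{lemma:mixing}
  Let $h$ be a positive integer. Suppose that the lazy random walk on a connected graph satisfies $\Ex_x \tau_A \le h$ for every vertex $x$ and every set $A$ with $\pi(A) \ge 1/12$. Then $\Tm \le 156h$.
\end{lemma}

\begin{proof}
  Let $k = 12h$. We verify~\eqref{eq:mix} at time $13k$. Fix $x$ and $B$, where we may assume that $\pi(B) \le 3/4$. Let $f_t = P^t \mathbf{1}_B$, so that $f_t(v) = \Prob_v(X_t \in B)$ and $\pi(f_t) = \pi(B)$. For $t \ge 1$ and $\lambda \in [0,1]$ we have $t\lambda^t(1-\lambda) \le \sum_{i=0}^{t-1} \lambda^i (1-\lambda) \le 1$. Hence, by the spectral theorem,
  \[
  \pi\big(|f_{t+1} - f_t|\big) \le \big\| P^t(I-P) \mathbf{1}_B \big\|_{L^2(\pi)} \le \frac1t.
  \]
  The pointwise maximum $g = \max_{12k \le t \le 13k} f_t$ therefore satisfies
  \[
  \pi(g) \le \pi(f_{12k}) + \sum_{t=12k}^{13k-1} \pi\big(|f_{t+1} - f_t|\big) \le \pi(B) + \frac{1}{12}.
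  \]
  Let $A = \{v \colon g(v) \le \pi(B) + 1/6\}$. By Markov's inequality,
  \[
  1 - \pi(A) \le \frac{\pi(B) + 1/12}{\pi(B) + 1/6} \le \frac{11}{12},
  \]
  and so $\Prob_x(\tau_A > k) \le h/k = 1/12$. Given that $\tau_A = j \le k$ and $X_j = v$, the probability that $X_{13k} \in B$ is $f_{13k-j}(v) \le g(v) \le \pi(B) + 1/6$. Altogether,
  \[
  \Prob_x(X_{13k} \in B) \le \frac{1}{12} + \pi(B) + \frac16 = \pi(B) + \frac14. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $L = 2(D + C)$, with $C$ as in Lemma~\ref{lemma:sparse}. Let $\alpha = 1 - \frac{1}{24L}$, let $K$ be given by Theorem~\ref{thm:connected}, and let $a = LK + 24$. With probability at least $1 - 2/n$, the conclusions of Theorem~\ref{thm:connected} and Lemma~\ref{lemma:sparse} both hold, and we assume that they do. From now on all notation refers to $\pG$. Since $G$ is $D$-degenerate,
  \begin{equation}
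    \label{eq:volume}
    \vol(S) \le L|S| + |\partial S| \qquad \text{for all $S \subseteq V$}.
  \end{equation}
  We claim that
  \begin{equation}
    \label{eq:iso}
    \vol(S) \le a|\partial S| + a\log n \qquad \text{for all connected $S$ with $\pi(S) \le 11/12$}.
  \end{equation}
  If $|S| \le \alpha n$, this follows from~\eqref{eq:volume} and Theorem~\ref{thm:connected}. Otherwise, we apply~\eqref{eq:volume} to $V \setminus S$ and get
  \[
  \frac{\vol(V)}{12} \le \vol(V \setminus S) \le \frac{n}{24} + |\partial S| \le \frac{\vol(V)}{24} + |\partial S|,
  \]
  whence $\vol(S) \le \vol(V) \le 24|\partial S|$.

  By~\eqref{eq:iso}, Lemma~\ref{lemma:hitting} applies with $\ell = a \log n$ to every set $A$ with $\pi(A) \ge 1/12$. As $\pG$ has fewer than $n^2$ edges, it gives $\Ex_x \tau_A \le 40a^2 \log^2 n$ for all $x$. Lemma~\ref{lemma:mixing} now yields $\Tm(\pG) \le 156 \lceil 40 a^2 \log^2 n \rceil$, and $a$ depends only on $D$ and $\eps$.
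\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

Two other results of~\cite{KRS}, valid for every connected $G$, follow quickly from the above. The first is that $\pG$ typically has edge expansion $\Omega(1/\log n)$. Indeed, if $|S| \le n/2$, then by Theorem~\ref{thm:connected} each component $U$ of $\pG[S]$ satisfies $|U| \le K \log(en) |\partial U|$, because $|\partial U| \ge 1$. Summing over the components gives $|S| \le K\log(en) |\partial S|$.

The second is that $\pG$ typically has diameter $O(\log n)$. As in~\cite{KRS}, we may replace $G$ by a spanning tree, so that~\eqref{eq:iso} holds, and grow a ball $S$ around each vertex. While $\pi(S) \le 1/2$, increasing the radius by one adds at least $|\partial S| \ge \max\{1, \vol(S)/a - \log n\}$ to the volume. Hence $\pi(S) > 1/2$ after $O(\log n)$ steps, and any two such balls meet.

The results of~\cite{KRS} on vertex expansion and long paths, and its finer bound on the edge expansion of large sets, play no part in Theorem~\ref{thm:main} and are not treated here.

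\end{document}
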